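\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fr}{\mathfrak{r}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Noncommutative Interpolation Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct interpolation Macdonald polynomials in noncommuting variables, answering a question of Laugwitz and Retakh. They are symmetric rational functions indexed by compositions, and are characterized by vanishing at tuples of triangular matrices with ordered spectra. We solve this interpolation problem on every admissible grid and identify the algebras of values with monomial quotients of path algebras on Young's lattice. For the $(q,t)$-grid, the resulting basis lifts the polynomials of Knop, Okounkov and Sahi, and satisfies an extra vanishing theorem and a dual Cauchy identity. Its top degree terms are dual to the quasisymmetric Macdonald polynomials. Further, we prove a noncommutative version of Okounkov's characterization theorem: extra vanishing holds for the Macdonald and Jack grids, and for no others.
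\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over a field $\Bbbk$ of characteristic zero. The shifted Schur functions of \cite{OO}, and the interpolation Macdonald polynomials of \cite{Kn,Sa,Ok1} which deform them, are determined up to scale by their zeros. The polynomial indexed by a partition $\lambda$ has degree $|\lambda|$ and vanishes at all other partitions of size at most $|\lambda|$. It then turns out to vanish at every partition not containing $\lambda$, and its top degree term is a Schur or Macdonald polynomial.

Laugwitz and Retakh \cite{LR} defined a ring of noncommutative shifted symmetric functions and realized it by rational functions in noncommuting variables. Their ribbon and quasi-Schur functions do not, in general, specialize to shifted Schur functions, and no characterization by zeros is given. In \cite[Section 1.5]{LR} they ask for a noncommutative theory of interpolation Macdonald polynomials, with reference to the general framework of \cite{Ok2}.

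This paper gives such a theory. Scalar points cannot detect commutators, so the first task is to find the interpolation nodes. The results are described in Section \ref{summary}.

\subsection{Newton Interpolation of Symmetric Polynomials}

A \emph{grid} is an array $\Omega=(\omega_{i,j})_{i\geq1,\,j\geq0}$ in $\Bbbk$. It assigns the node $(\omega_{1,\lambda_1},\ldots,\omega_{n,\lambda_n})$ to a partition $\lambda$. Under a nondegeneracy condition, there is a symmetric \emph{Newton polynomial} of degree $|\lambda|$, unique up to scale, vanishing at all other nodes of size at most $|\lambda|$. Okounkov \cite{Ok2} classified the grids with \emph{extra vanishing}, meaning that this polynomial vanishes at all $\mu\not\supseteq\lambda$. They give the factorial monomial functions, the factorial Schur functions, and the $BC$-type interpolation Macdonald polynomials with their degenerations. The last family includes the \emph{Macdonald} and \emph{Jack grids}
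\begin{equation}\label{grids}
\omega_{i,j}=A+Bq^jt^{-i},\qquad\qquad \omega_{i,j}=A+B(j-\theta i).
\end{equation}

\subsection{Symmetric Functions in Noncommuting Variables}

Let $\Sym=\Bbbk\langle\Lambda_1,\Lambda_2,\ldots\rangle$, with $\deg\Lambda_k=k$, be the algebra of noncommutative symmetric functions \cite{Getal}. Set $\Lambda_0=1$ and, for a central variable $z$,
\[
\Sym_n=\Bbbk\langle\Lambda_1,\ldots,\Lambda_n\rangle,\qquad p(z)=\sum_{k=0}^n(-1)^k\Lambda_kz^{n-k}.
\]
Suppose $X_1,\ldots,X_n$ lie in a $\Bbbk$-algebra and their Vandermonde matrix, whose $i$-th column is $(1,X_i,\ldots,X_i^{n-1})$, is invertible. Then there is a unique homomorphism $f\mapsto f(X)$ on $\Sym_n$ with
\begin{equation}\label{roots}
\sum_{k=0}^n(-1)^k\Lambda_k(X)X_i^{n-k}=0,\qquad i=1,\ldots,n.
\end{equation}
Applied to the generators of a free skew field, this is the Gelfand--Retakh realization \cite{GR} of $\Sym_n$ by symmetric rational functions. After a shift of variables it is the realization used in \cite[Section 3]{LR}.

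Noncommutative analogues of Macdonald polynomials were proposed in \cite{HLT,BZ}, but they do not in general map to Macdonald polynomials. Lifts of Schur and Hall--Littlewood functions appear in \cite{BLW,BBSSZ}. Closest to our construction are the nonsymmetric interpolation polynomials of \cite{Kn,Sa}, which we use, and the quasisymmetric Macdonald polynomials of \cite{CHMMW}, whose dual basis we recover in top degree.

\subsection{Summary}\label{summary}

We replace the parts $\lambda_1\geq\ldots\geq\lambda_n$ of a partition by diagonalizable upper triangular matrices $L_1,\ldots,L_n$ with increasing diagonals, such that the spectrum of $L_i$ lies weakly above that of $L_{i+1}$. The largest eigenvalues of such a \emph{noncommutative partition} $L$ form a partition $\sh(L)$. A composition $I$ also has a shape $\sh(I)$, the partition whose column lengths are the parts of $I$.

Section \ref{sect2} shows that these nodes impose exactly the right conditions on $\Sym_n$, for every admissible grid. The algebra of values at the nodes is given by an explicit quiver with relations, which does not depend on the grid (Theorem \ref{interpolation}). This yields a basis $\{P_I^*\}$, characterized by its zeros and stable in $n$. When the variables commute, $P_I^*$ becomes the Newton polynomial indexed by $\sh(I)$.

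The main result is proved in Section \ref{sect3}. It states that the extra vanishing property
\begin{equation}\label{extra}
P_I^*(L)=0\qquad\text{unless}\qquad\sh(I)\subseteq\sh(L)
\end{equation}
holds if and only if $\Omega$ is one of the grids in Eq.~(\ref{grids}), see Theorem \ref{main}. Thus noncommutative interpolation Macdonald polynomials exist, and they are more rigid than the commutative ones: extra vanishing does not survive for general factorial Schur or $BC$-type grids. The existence part combines Section \ref{sect2} with Knop's results through a dual Cauchy identity (Theorem \ref{cauchy}).

Section \ref{sect4} identifies the top degree terms and proves support rules for products, including a vertical strip Pieri rule on both sides. It also gives a basis of shifted Schur functions for the rings of \cite{LR}, containing their complete and elementary generators.

\subsection{Outlook}

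We do not obtain a tableau formula or a binomial formula for the $P_I^*$, and our product rules describe supports without giving closed formulas for the coefficients. The classification assumes Eq.~(\ref{extra}) for all $n$. For a fixed small $n$ there may be further solutions.

\section{Noncommutative Newton Interpolation}\label{sect2}

In this section, we bound the number of conditions imposed by the nodes from above, using ordered products of values of $p$. We then bound it from below using a quiver. The two bounds agree.

\subsection{Definitions}

Fix $n\geq1$, and let $\mN=\{0,1,2,\ldots\}$. Partitions have at most $n$ rows, and compositions have parts at most $n$. For $I=(i_1,\ldots,i_m)$ write $|I|=\sum i_a$ and $\Lambda^I=\Lambda_{i_1}\cdots\Lambda_{i_m}$. We sometimes allow zero parts, which are then ignored in $\sh(I)$ and in the indices of basis elements of $\Sym_n$. An \emph{order ideal} is a finite set of partitions closed under taking subpartitions.

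\begin{definition}
A grid is \emph{admissible} if $\omega_{i,j}\neq\omega_{i',j'}$ whenever $i\leq i'$, $j\geq j'$ and $(i,j)\neq(i',j')$.
\end{definition}

This is the nondegeneracy condition of \cite{Ok2}, together with the requirement that every node has distinct coordinates. We fix an admissible grid $\Omega$.

\begin{definition}
A \emph{noncommutative partition} is a tuple $L=(L_1,\ldots,L_n)$ of diagonalizable upper triangular matrices over $\Bbbk$, of a common size, such that
\begin{enumerate}
\item the diagonal of each $L_i$ is a weakly increasing sequence in $\mN$;
\item every eigenvalue of $L_i$ is greater than or equal to every eigenvalue of $L_{i+1}$.
\end{enumerate}
Its \emph{shape} $\sh(L)$ is the partition whose $i$-th part is the largest eigenvalue of $L_i$.
\end{definition}

Equivalently, the diagonal positions carry partitions $\mu^0\subseteq\ldots\subseteq\mu^r=\sh(L)$ such that $\mu^r/\mu^0$ is a horizontal strip. Matrices of size one give ordinary partitions.

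Let $\omega_i(L_i)$ be the matrix acting by $\omega_{i,j}$ on the $j$-eigenspace of $L_i$. It is a polynomial in $L_i$, hence upper triangular. The Vandermonde matrix of the $\omega_i(L_i)$ is invertible, because by admissibility it is invertible modulo the nilpotent ideal of strictly upper triangular matrices. We can therefore define
\[
f(L)=f(\omega_1(L_1),\ldots,\omega_n(L_n)),\qquad f\in\Sym_n.
\]
This matrix is upper triangular with diagonal entries $f(\mu^0),\ldots,f(\mu^r)$. We say that $f$ \emph{vanishes on the shape} $\mu$ if $f(L)=0$ for all $L$ with $\sh(L)=\mu$. For an order ideal $D$, let $\fa_D$ be the two-sided ideal of elements vanishing on all shapes in $D$.

\begin{example}\label{smallnode}
The matrices $L_1=\left(\begin{smallmatrix}1&u\\0&2\end{smallmatrix}\right)$ and $L_2=\left(\begin{smallmatrix}0&v\\0&1\end{smallmatrix}\right)$ form a noncommutative partition of shape $(2,1)$. They commute only if $u=v$.
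\end{example}

\subsection{Ordered Products}

For $I\in\{0,\ldots,n\}^m$, put
\[
r_a(I)=\#\{b: i_b>i_a\}+\#\{b<a: i_b=i_a\}.
\]

\begin{lemma}\label{ordered}
Let $z_a=\omega_{i_a,r_a(I)}$ if $i_a>0$, and let $z_a\in\Bbbk$ be arbitrary if $i_a=0$. Then $p(z_1)\cdots p(z_m)$ vanishes on every shape $\mu\not\supseteq\sh(I)$.
\end{lemma}
\begin{proof}
Let $\kappa=\sh(I)$ and $\sh(L)=\mu$, and take the largest $i$ with $\kappa_i>\mu_i$. The eigenvalues of $L_i$ lie in $[\mu_{i+1},\mu_i]\subseteq[\kappa_{i+1},\kappa_i-1]$. Let $U_j$ be spanned by the standard basis vectors at which the diagonal entry of $L_i$ is at most $j$. These form an initial segment, so $U_j$ is stable under all upper triangular matrices.

As $L_i$ is diagonalizable, $\omega_i(L_i)$ acts on $U_j/U_{j-1}$ as the scalar $\omega_{i,j}$. By Eq.~(\ref{roots}), the value of $p(\omega_{i,j})$ at $L$ maps $U_j$ into $U_{j-1}$. The factors with $i_a=i$ are the $p(\omega_{i,j})$ for $j=\kappa_{i+1},\ldots,\kappa_i-1$, from left to right. The product therefore maps the whole space $U_{\kappa_i-1}$ into $U_{\kappa_{i+1}-1}=0$.
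\end{proof}

\begin{proposition}\label{upper}
The monomials $\Lambda^I$ with $\sh(I)\in D$ span $\Sym_n/\fa_D$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a linear form on $\Sym_n$ which kills $\fa_D$ and these monomials. Fix $m$ and write $n-I=(n-i_1,\ldots,n-i_m)$. The polynomial
\[
f(y)=\varphi\big(p(y_1)\cdots p(y_m)\big)=\sum_{I\in\{0,\ldots,n\}^m}(-1)^{|I|}\varphi(\Lambda^I)\,y^{n-I}
\]
has all its exponents in $S=\{n-I:\sh(I)\notin D\}$. This set is closed under decreasing coordinates.

Put $c_{h,r}=\omega_{n-h,r}$ for $h<n$ and $r<m$. For $h\geq n$, choose scalars $c_{h,r}$ distinct from these and from each other. This array satisfies the hypothesis of Lemma \ref{unisolvence} in the appendix. The point attached there to $n-I$ is a point $(z_1,\ldots,z_m)$ as in Lemma \ref{ordered}. Hence $f$ vanishes at all points attached to $S$, and so $f=0$. Since $m$ was arbitrary, $\varphi=0$.
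\end{proof}

\subsection{The Algebra of Values}

\begin{definition}
Let $D$ be an order ideal. Form a quiver with vertex set $D$ as follows. For each horizontal strip $\lambda/\mu$, and each row $i$ which it meets \emph{other than the topmost one}, draw an arrow $b^i_{\mu\lambda}\colon\mu\to\lambda$. Call a path from $\mu$ to $\lambda$ \emph{allowed} if $\lambda/\mu$ is a horizontal strip, possibly empty. The other paths span an ideal of the path algebra, and $A_D$ denotes the quotient.
\end{definition}

The allowed paths form a basis of $A_D$. We write $\epsilon_\lambda$ for the trivial paths, so that $b^i_{\mu\lambda}=\epsilon_\mu b^i_{\mu\lambda}\epsilon_\lambda$, and set $b^i_{\mu\lambda}=0$ if there is no such arrow. The nontrivial paths span a nilpotent ideal $\fr$ with $A_D/\fr=\Bbbk^D$.

\begin{lemma}\label{count}
The number of allowed paths ending at $\lambda$ equals the number of compositions of shape $\lambda$.
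\end{lemma}
\begin{proof}
Let $m_i=\lambda_i-\lambda_{i+1}$. To specify a path, first list the nonempty sets $R_1,\ldots,R_r$ of rows met by its steps. There are $|R_s|-1$ choices for the label of the $s$-th arrow. If $i$ lies in $k_i$ of these sets, the earlier lengths of row $i$ form an arbitrary $k_i$-subset of $\{\lambda_{i+1},\ldots,\lambda_i-1\}$, giving $\binom{m_i}{k_i}$ choices.

Put $u_i=x_i/(1-x_i)$, so that $\sum_m\binom mk x_i^m=u_i^k/(1-x_i)$. The number of paths is thus the coefficient of $x_1^{m_1}\cdots x_n^{m_n}$ in the inverse of
\[
\prod_i(1-x_i)\Big(1-\sum_{R\neq\emptyset}(|R|-1)\prod_{i\in R}u_i\Big)
=\sum_R(1-|R|)\prod_{i\in R}x_i\prod_{i\notin R}(1-x_i)=1-\sum_ix_i.
\]
This coefficient counts the compositions with $m_i$ parts equal to $i$ for each $i$.
\end{proof}

Consider the following elements of $A_D$:
\[
g_i=1+\sum_{\mu,\lambda}b^i_{\mu\lambda},\qquad X_i=g_i\Big(\sum_\lambda\omega_{i,\lambda_i}\epsilon_\lambda\Big)g_i^{-1}.
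\]
The Vandermonde matrix of the $X_i$ is invertible modulo $\fr$, hence invertible. We obtain a homomorphism $\pi_D\colon\Sym_n\to A_D$, $f\mapsto f(X)$, with $\pi_D(f)\equiv\sum_\lambda f(\lambda)\epsilon_\lambda$ modulo $\fr$.

\begin{proposition}\label{lower}
The map $\pi_D$ is surjective and $\pi_D(\fa_D)=0$.
\end{proposition}
\begin{proof}
An allowed path $\mu^0\to\ldots\to\mu^r$ defines a representation $\rho$ of $A_D$ by upper triangular matrices. It sends $\epsilon_{\mu^s}$ to the matrix unit in position $(s,s)$, the $s$-th arrow to the matrix unit in position $(s-1,s)$, and all other vertices and arrows to zero. The $(0,r)$-entry of $\rho$ extracts the coefficient of the given path. The matrices
\begin{equation}\label{pathnode}
L_i=\rho\Big(g_i\Big(\sum_\lambda\lambda_i\epsilon_\lambda\Big)g_i^{-1}\Big)
\end{equation}
form a noncommutative partition of shape $\mu^r$, and $\rho\pi_D(f)=f(L)$. Hence $\pi_D(\fa_D)=0$.

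Let $B$ be the image of $\pi_D$, and let $p_\mu(z)=\prod_k(z-\omega_{k,\mu_k})$ be the value of $p(z)$ at $\mu$. Given $\mu\neq\lambda$, take the last row $i$ where they differ, say with $\mu_i<\lambda_i$. Then $\omega_{i,\mu_i}\neq\omega_{k,\lambda_k}$ for all $k\leq i$, so $p_\mu\neq p_\lambda$. Distinct characters are linearly independent, whence $B+\fr=A_D$. It follows that the image $M$ of $B\cap\fr$ in $\fr/\fr^2$ is a sub-bimodule over $\Bbbk^D$.

We show that $M$ contains every arrow $b^i_{\mu\lambda}$, omitting $\pi_D$ from the notation. Put $\xi_k=\omega_{k,\lambda_k}$. Multiplying Eq.~(\ref{roots}) for $X_k$ on the right by $g_k\epsilon_\lambda$ gives $p(\xi_k)g_k\epsilon_\lambda=0$. Therefore
\[
\epsilon_\mu\,p(\xi_k)\,\epsilon_\lambda\equiv-p_\mu(\xi_k)\,b^k_{\mu\lambda}\pmod{\fr^2}.
\]
Let $h$ be the topmost row of $\lambda/\mu$. Since $b^h_{\mu\lambda}=0$ and $p_\lambda(\xi_h)=0$, we find
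\[
\epsilon_\mu\,[p(\xi_h),p(\xi_i)]\,\epsilon_\lambda\equiv-p_\mu(\xi_h)\,p_\mu(\xi_i)\,b^i_{\mu\lambda}\pmod{\fr^2}.
\]
The commutator lies in $B\cap\fr$. Moreover, $p_\mu(\xi_k)\neq0$ for each row $k$ of the strip. Indeed, $\mu_l\geq\lambda_{l+1}\geq\lambda_k$ for $l<k$, while $\mu_l<\lambda_k$ for $l\geq k$, so admissibility applies in both cases.

Thus $M=\fr/\fr^2$. Taking products gives $\fr^s\subseteq B+\fr^{s+1}$ for all $s$, and so $B=A_D$.
\end{proof}

\begin{theorem}[Interpolation]\label{interpolation}
For every admissible grid and every order ideal $D$, the map $\pi_D$ induces an isomorphism
\[
\Sym_n/\fa_D\cong A_D.
\]
The monomials $\Lambda^I$ with $\sh(I)\in D$ form a basis of this algebra. In particular, an element of degree at most $d$ which vanishes on all shapes of size at most $d$ is zero.
\end{theorem}
\begin{proof}
Propositions \ref{upper} and \ref{lower} give
\[
\#\{I:\sh(I)\in D\}\geq\dim\Sym_n/\fa_D\geq\dim A_D.
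\]
The outer terms are equal by Lemma \ref{count}.
\end{proof}

When the variables commute, $\Lambda^I$ becomes the product $e_{\lambda'}$ of elementary symmetric polynomials, where $\lambda=\sh(I)$. Passing to $A_D/\fr$ and counting dimensions gives the following.

\begin{corollary}\label{commutative}
The $e_{\lambda'}$ with $\lambda\in D$ restrict to a basis of the functions on the scalar nodes of $D$.
\end{corollary}

\subsection{The Newton Basis}

\begin{theorem}[Characterization]\label{newton}
For each composition $I$ there is a unique $P_I^*\in\Sym_n$ such that
\begin{enumerate}
\item[(i)] $P_I^*-\Lambda^I$ is a combination of monomials $\Lambda^J$ with $|J|\leq|I|$ and $\sh(J)\neq\sh(I)$;
\item[(ii)] $P_I^*$ vanishes on every shape $\mu\neq\sh(I)$ with $|\mu|\leq|I|$.
\end{enumerate}
The $P_I^*$ with $|I|\leq d$ form a basis for the elements of degree at most $d$. For each order ideal $D$, those with $\sh(I)\in D$ form a basis of $\Sym_n/\fa_D$. When the variables commute, $P_I^*$ becomes the Newton polynomial of $\lambda=\sh(I)$, normalized so that $e_{\lambda'}$ has coefficient one.
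\end{theorem}
\begin{proof}
The shapes in (ii) form an order ideal, so existence and uniqueness follow from Theorem \ref{interpolation}. The last claim follows in the same way from Corollary \ref{commutative}.

Let $f$ be a nontrivial combination of the $P_I^*$ with $\sh(I)\in D$. Choose a shape $\lambda$ of least size occurring in $f$, and let $f_\lambda$ be the corresponding part of $f$. It is nonzero by (i), has degree at most $|\lambda|$, and vanishes on the other shapes of size at most $|\lambda|$. By Theorem \ref{interpolation}, it does not vanish on the shape $\lambda$. But it agrees with $f$ on this shape by (ii). Hence $f\notin\fa_D$, and both basis claims follow by counting.
\end{proof}

\subsection{Stability under Extension}\label{stability}

Consider the homomorphism $\Sym_n\to\Sym_{n-1}$ given by $p(z)\mapsto(z-\omega_{n,0})p(z)$. The value of the image of $f$ at $(L_1,\ldots,L_{n-1})$ is $f(L_1,\ldots,L_{n-1},0)$. On top degree terms, this map kills $\Lambda_n$ and fixes the other generators. By Theorem \ref{newton}, it sends $P_I^*$ to $P_I^*$ if $I$ has no part $n$. Otherwise it sends $P_I^*$ to zero, by Theorem \ref{interpolation}.

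Hence the $P_I^*$, for all compositions $I$, form a basis of the projective limit $\Sym^\Omega$ of the filtered algebras $\Sym_n$. This algebra is freely generated by the elements $\Lambda_k^*$ defined, compatibly for all $n$, by
\begin{equation}\label{generators}
\frac{p(z)}{(z-\omega_{1,0})\cdots(z-\omega_{n,0})}=\sum_{k=0}^n\frac{(-1)^k\Lambda_k^*}{(z-\omega_{1,0})\cdots(z-\omega_{k,0})}.
\end{equation}
Its associated graded algebra is $\Sym$. The difference $\Lambda_k^*-\Lambda_k$ is a combination of $\Lambda_0,\ldots,\Lambda_{k-1}$, and $\Lambda_k^*$ vanishes on shapes with fewer than $k$ rows. Thus $\Lambda_k^*=P^*_{(k)}$.

\section{Extra Vanishing}\label{sect3}

\subsection{Perfect Grids}

\begin{definition}
Adapting the terminology of \cite{Ok2}, we call an admissible grid \emph{perfect} if Eq.~(\ref{extra}) holds for all $n$, $I$ and $L$.
\end{definition}

\begin{lemma}\label{criterion}
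\begin{enumerate}
\item If $\Omega$ is perfect, then $\fa_D$ is spanned by the $P_I^*$ with $\sh(I)\notin D$.
\item $\Omega$ is perfect if and only if the following holds for all $n$ and $\mu$: an element of degree less than $|\mu|$ which vanishes on all shapes $\kappa\subsetneq\mu$ also vanishes on $\mu$.
\item If $\Omega$ is perfect, then so are $(A+B\omega_{i,j})$ for $B\neq0$, and the shifted grid $(\omega_{i,j+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) These elements lie in $\fa_D$, and the remaining $P_I^*$ are independent modulo $\fa_D$.

(2) Let $\Omega$ be perfect. By (1), an element as in the statement is a combination of $P_I^*$ with $|I|<|\mu|$ and $\sh(I)\not\subseteq\mu$, so it vanishes on $\mu$. Conversely, the condition proves by induction on $|\mu|$ that $P_I^*$ vanishes on all $\mu\not\supseteq\sh(I)$. The cases $|\mu|\leq|I|$ hold by definition.

(3) An affine change of the grid corresponds to the filtered automorphism $p(z)\mapsto B^np((z-A)/B)$, so it preserves the condition in (2).

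For the shift, let $f$ have degree less than $|\mu|$ and vanish on all $\kappa\subsetneq\mu$ for the shifted grid. Put $F=p(\omega_{n,0})f$, and evaluate it for the grid $\Omega$ at some $L$ with $\sh(L)\subsetneq\mu+(1^n)$. The space $U=\ker L_n$ is spanned by an initial segment of the standard basis, and $p(\omega_{n,0})$ kills it. On the quotient by $U$, if it is nonzero, the $L_i-1$ form a noncommutative partition of shape strictly inside $\mu$. So $f(L)$ has image in $U$, and $F(L)=0$.

By (2), $F$ vanishes on $\mu+(1^n)$. Now evaluate at $L=(L_1'+1,\ldots,L_n'+1)$, where $\sh(L')=\mu$. There $p(\omega_{n,0})$ has nonzero diagonal entries by admissibility. Hence $f(L)=0$, as required.
\end{proof}

\subsection{Nonsymmetric Interpolation Polynomials}\label{knop}

Let $q,t$ be indeterminates. For $\nu\in\mN^m$, let $\nu^+$ be the decreasing rearrangement, and define a point $\tilde\nu$ by
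\[
\tilde\nu_a=t^{\nu_a}q^{-k_a(\nu)},\qquad k_a(\nu)=\#\{b:\nu_b>\nu_a\}+\#\{b>a:\nu_b=\nu_a\}.
\]
Write $\mu<\nu$ if $\mu^+\neq\nu^+$ and $\mu_1^++\ldots+\mu_r^+\leq\nu_1^++\ldots+\nu_r^+$ for all $r$. The sizes need not be equal.

We quote \cite[Theorems 2.4, 3.9, 3.11 and 4.5]{Kn}, with the order of the variables reversed and with $q,t$ interchanged. There are polynomials $E_\nu^*(y_1,\ldots,y_m)$ of degree $|\nu|$ with these properties.
\begin{enumerate}
\item[(K1)] $E_\nu^*(\tilde\nu)\neq0$, and $E_\nu^*(\tilde\mu)=0$ unless $\mu=\nu$ or $\nu^+\subsetneq\mu^+$.
\item[(K2)] $E_\nu^*$ only involves monomials $y^\mu$ with $\mu^+=\nu^+$ or $\mu<\nu$. On each rearrangement class, the coefficients with $\mu^+=\nu^+$ form a unitriangular matrix.
\item[(K3)] The top degree term of $E_\nu^*$ is the nonsymmetric Macdonald polynomial $E_\nu(y;t,q)$, in the conventions of \cite{HHL}.
\end{enumerate}
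By (K2), the span of the $E_\mu^*$ with $\mu^+=\nu^+$ contains a unique element
\begin{equation}\label{asep}
F_\nu^*=y^\nu+(\text{a combination of }y^\mu\text{ with }\mu<\nu).
\end{equation}
Up to conventions, these are the interpolation ASEP polynomials of \cite{BW}. Their top degree terms $F_\nu$ are the ASEP polynomials of \cite{CGW}, with parameters $(t,q)$.

\subsection{A Dual Cauchy Identity}

\begin{definition}
The \emph{noncommutative interpolation Macdonald polynomials} are the elements $P_I^*$ for the grid $\omega_{i,j}=q^jt^{1-i}$.
\end{definition}

By Theorem \ref{newton}, they lift the symmetric polynomials of \cite{Kn,Sa,Ok1}. The identity below is modeled on the commutative dual Cauchy identity for interpolation polynomials, cf.\ \cite{Ok3}.

\begin{theorem}[Dual Cauchy Identity]\label{cauchy}
The grid $\omega_{i,j}=q^jt^{1-i}$ over $\Bbbk(q,t)$ is perfect. With $c=q^{m-1}t^{1-n}$, we have
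\begin{equation}\label{dualcauchy}
p(cy_1)\cdots p(cy_m)=\sum_{I\in\{0,\ldots,n\}^m}(-1)^{|I|}c^{\,nm-|I|}\,P_I^*\;F_{n-I}^*(y).
\end{equation}
\end{theorem}
\begin{proof}
The left hand side is $K(y)=\sum_J(-1)^{|J|}c^{\,nm-|J|}\Lambda^Jy^{n-J}$. The set $\{0,\ldots,n\}^m$ is closed downwards for the order $<$. Inverting Eq.~(\ref{asep}) therefore gives an expansion of the form (\ref{dualcauchy}), with some $C_I\in\Sym_n$ in place of $P_I^*$. Here $C_I-\Lambda^I$ is a combination of the $\Lambda^J$ with $n-I<n-J$. Thus $C_I$ satisfies condition (i) of Theorem \ref{newton}.

If $\mu=n-J$, then $k_a(\mu)=m-1-r_a(J)$, and so $c\tilde\mu_a=q^{r_a(J)}t^{1-j_a}$. By Lemma \ref{ordered}, $K(\tilde\mu)$ vanishes on all shapes not containing $\sh(J)$.

Now write $K=\sum_\nu K_\nu E_\nu^*$. By (K1),
\[
K(\tilde\nu)=K_\nu E_\nu^*(\tilde\nu)+\sum_{\mu^+\subsetneq\nu^+}K_\mu E_\mu^*(\tilde\nu).
\]
By induction on $|\nu|$, the coefficient $K_\nu$ is a combination of the $K(\tilde\mu)$ with $\mu^+\subseteq\nu^+$. The bases $E^*$ and $F^*$ have the same span on each rearrangement class. Hence $C_I$ is a combination of the $K(\tilde\mu)$ with $\mu^+\subseteq(n-I)^+$, that is, with $\mu=n-J$ and $\sh(J)\supseteq\sh(I)$.

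It follows that $C_I$ vanishes on all shapes not containing $\sh(I)$. In particular it satisfies condition (ii), so $C_I=P_I^*$. Both claims follow.
\end{proof}

\subsection{Classification}

\begin{theorem}[Extra Vanishing and Rigidity]\label{main}
An admissible grid is perfect if and only if it has one of the forms
\[
\omega_{i,j}=A+Bq^jt^{-i},\qquad\qquad\omega_{i,j}=A+B(j-\theta i),
\]
with parameters in $\Bbbk$.
\end{theorem}

The obstruction to other grids appears in degree four. Write $\delta_{i,j}=\omega_{i,j+1}-\omega_{i,j}$, which is nonzero.

\begin{lemma}\label{squares}
If $\Omega$ is perfect, there are $\alpha,\beta\in\Bbbk$ such that
\begin{equation}\label{square}
\omega_{i,j}-\omega_{i-1,j}=\alpha\,\delta_{i,j},\qquad\omega_{i,j+1}-\omega_{i-1,j+1}=\beta\,\delta_{i,j}
\end{equation}
for all $i\geq2$ and $j\geq0$ with $(i,j)\neq(2,0)$.
\end{lemma}
\begin{proof}
Take $n\geq4$, and let $D$ consist of the partitions with at most two columns. By Lemma \ref{criterion}(1), the image in $A_D$ of the elements of degree at most four is spanned by the $P_J^*$, where $|J|\leq4$ and $J$ has at most two parts. The corresponding $\Lambda^J$ are independent in $A_D$, so they also span this image. By Corollary \ref{commutative}, a combination of these $\Lambda^J$ lying in $\fr$ has zero abelianization. It is therefore a combination of $[\Lambda_1,\Lambda_2]$ and $[\Lambda_1,\Lambda_3]$. In particular,
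\begin{equation}\label{degreefour}
\Lambda_1[\Lambda_1,\Lambda_2],\ [\Lambda_1,\Lambda_2]\Lambda_1\ \in\ \Bbbk[\Lambda_1,\Lambda_2]+\Bbbk[\Lambda_1,\Lambda_3]+\fa_D,
\end{equation}
where the brackets denote commutators.

For $n\geq a>b\geq1$, let $\lambda$ have columns $(a,b)$ and let $\mu$ have columns $(a-1,b-1)$. There is an arrow $\mu\to\lambda$. Evaluate at the corresponding node from Eq.~(\ref{pathnode}). By Proposition \ref{lower}, this maps $\Sym_n$ onto the upper triangular $2\times2$ matrices.

For $i\neq a,b$ the matrix $L_i$ is scalar. Hence the value of $p(z)$ factors as
\[
(z^2-M_1z+M_2)\prod_{i\neq a,b}(z-\omega_{i,\lambda_i})
\]
for some matrices $M_1,M_2$. With $\gamma=\sum_{i\neq a,b}\omega_{i,\lambda_i}$, the values of $[\Lambda_1,\Lambda_2]$ and $[\Lambda_1,\Lambda_3]$ are $[M_1,M_2]$ and $\gamma[M_1,M_2]$. The matrix $[M_1,M_2]$ is strictly upper triangular, and is nonzero by surjectivity.

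Eq.~(\ref{degreefour}) now says that the scalars $\Lambda_1(\mu)$ and $\Lambda_1(\lambda)$ are affine functions of $\gamma$, with coefficients independent of $(a,b)$. Lowering $a$ or $b$ by one lowers $\Lambda_1(\lambda)$ by $\delta_{a,0}$ or $\delta_{b,1}$, respectively. So $\Lambda_1(\lambda)$ is not constant, and $\gamma$ is an affine function of it. Thus there are constants with
\begin{align*}
\omega_{a,0}+\omega_{b,1}&=\Lambda_1(\mu)-\gamma=\alpha\Lambda_1(\lambda)+\alpha',\\
\omega_{a,1}+\omega_{b,2}&=\Lambda_1(\lambda)-\gamma=\beta\Lambda_1(\lambda)+\beta'.
\end{align*}
Taking differences in $a$ gives Eq.~(\ref{square}) for $j=0$ and $3\leq i\leq n$. Taking differences in $b$ gives it for $j=1$ and $2\leq i\leq n-1$.

Each of the cases $(i,j)=(3,0)$ and $(3,1)$ determines $\alpha$ and $\beta$. These constants are therefore independent of $n$, and are the same for the shifted grid, which is perfect by Lemma \ref{criterion}(3). Shifting repeatedly completes the proof.
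\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that the listed grids are perfect. Consider the family
\[
\omega_{i,j}=\frac{q^js^{i-1}-1}{q-1}\in\Bbbk[q,\theta],\qquad s=1-\theta(q-1).
\]
Over $\Bbbk(q,\theta)$ it is perfect, by Theorem \ref{cauchy} with $t=1/s$ and Lemma \ref{criterion}(3). Every listed admissible grid is an affine image of a specialization of this family, the Jack grids occurring at $q=1$.

Let $\mathcal O$ be the local ring of $\Bbbk[q,\theta]$ at a point where the grid is admissible. All maps $\pi_D$ are defined over $\mathcal O$. By Theorem \ref{interpolation} for the specialized grid, the matrix expressing the $\pi_D(\Lambda^J)$, $\sh(J)\in D$, in the path basis is invertible over $\mathcal O$. Hence $P_I^*$ has coefficients in $\mathcal O$ and specializes to the element $P_I^*$ of the specialized grid. The identities $\pi_D(P_I^*)=0$ for $\sh(I)\notin D$ specialize as well, and they express perfectness.

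Conversely, let $\Omega$ be perfect. The constants in Lemma \ref{squares} are nonzero by admissibility. Put $q=\beta/\alpha$ and $t=1+\alpha-\beta$. For $(i,j)$ as in that lemma, Eq.~(\ref{square}) gives
\[
\delta_{i,j+1}=q\,\delta_{i,j},\qquad\delta_{i-1,j}=t\,\delta_{i,j}.
\]
Thus $t\neq0$, and $\delta_{i,j}=Cq^jt^{-i}$ for all $(i,j)\neq(1,0)$, with a constant $C$. Note that $1-t=\alpha(q-1)$. Define $\Omega'$ by
\[
\omega'_{i,j}=A+\frac{Cq^jt^{-i}}{q-1}\quad\text{if }q\neq1,\qquad\omega'_{i,j}=A+C(j+\alpha i)\quad\text{if }q=1.
\]
The two grids have the same horizontal and vertical differences away from position $(1,0)$. For suitable $A$, they therefore agree outside this position. A difference of two entries of $\Omega'$ is multiplied by $q$ when both are moved one column to the right. So $\Omega'$ is admissible, and hence perfect by the first part.

It remains to compare $\omega_{1,0}$ and $\omega'_{1,0}$. As in \cite[Proposition 5.6]{Ok2}, we test the shape $(3)$ against $(2,2)$. For $n=2$, let $f,f'\in\Bbbk[x_1,x_2]$ be the abelianizations of $P^*_{(1,1,1)}$ for the two grids. The difference $f-f'$ has degree at most three, and degree at most two in each variable. It vanishes at the common nodes $(2)$, $(2,1)$ and $(2,2)$, so
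\[
f-f'=(x_1-\omega_{1,2})(x_2-\omega_{1,2})\big(u+v(x_1+x_2)\big)
\]
for scalars $u,v$. Vanishing at $(1)$ and $(1,1)$ forces $u=v=0$. The monic cubic $f(x,\omega_{2,0})$ thus has the three distinct roots $\omega_{1,0},\omega_{1,1},\omega_{1,2}$, and also the three distinct roots $\omega'_{1,0},\omega_{1,1},\omega_{1,2}$. Hence $\Omega=\Omega'$.
\end{proof}

\section{Top Degree Terms and Specializations}\label{sect4}

\subsection{Noncommutative Macdonald Polynomials}

Let $q,t$ again be indeterminates, and let $P_I\in\Sym$ be the top degree term of $P_I^*$ for the grid $q^jt^{1-i}$. By Theorem \ref{newton} and \cite[Theorem 3.9]{Kn}, its abelianization is the Macdonald polynomial $P_{\sh(I)}(q,t)$, for \emph{every} composition $I$.

The quasisymmetric Macdonald polynomial $G_I(u;t,q)$ of \cite{CHMMW} is the sum of the $F_\alpha(u)$ over all $\alpha\in\mN^m$ which give $I$ after deletion of zeros. Write $\bar\alpha$ for the reverse of $\alpha$, and put $\Lambda(u)=\sum_k\Lambda_ku^k$.

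\begin{theorem}[Duality]\label{duality}
For every $m$,
\begin{equation}\label{kernel}
\Lambda(u_m)\cdots\Lambda(u_1)=\sum_{\alpha\in\mN^m}P_{\bar\alpha}\,F_\alpha(u)=\sum_IP_I\,G_{\bar I}(u;t,q).
\end{equation}
Thus $\{P_I\}$ and $\{G_{\bar I}(t,q)\}$ are dual bases for the pairing $\langle\Lambda^I,M_{\bar J}\rangle=\delta_{IJ}$ with the monomial quasisymmetric functions.
\end{theorem}
\begin{proof}
For $N\geq\max_a\alpha_a$, we have the symmetries
\begin{equation}\label{symmetries}
F_{\alpha+(1^m)}=u_1\cdots u_mF_\alpha,\qquad F_\alpha(u)=(u_1\cdots u_m)^NF_{N-\bar\alpha}(u_m^{-1},\ldots,u_1^{-1}).
\end{equation}
These are standard for the $E_\alpha$: both operations preserve the order on monomials and the scalar product by which the $E_\alpha$ are defined in \cite{HHL}. They pass to the $F_\alpha$ by Eq.~(\ref{asep}).

Now take the component of total degree $nm$ in Eq.~(\ref{dualcauchy}), with $\deg y_a=1$. After rescaling $y$, it reads
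\[
p(y_1)\cdots p(y_m)=\sum_I(-1)^{|I|}P_I\,F_{n-I}(y).
\]
Substitute $y_a=-1/u_{m+1-a}$ and use Eq.~(\ref{symmetries}) with $N=n$. This gives Eq.~(\ref{kernel}) modulo the generators $\Lambda_k$ with $k>n$, and $n$ is arbitrary.
\end{proof}

\begin{example}
Modulo $\Lambda_3$, we have $P_{(1,2)}=\Lambda_1\Lambda_2$, $P_{(2,1)}=\Lambda_2\Lambda_1$, and
\[
P_{(1,1,1)}=\Lambda_1^3-\frac{1-q}{1-q^2t}\Big((1+t+qt)\Lambda_1\Lambda_2+(1+q+qt)\Lambda_2\Lambda_1\Big).
\]
The scalar nodes determine only the sum of the last two coefficients. The node of Example \ref{smallnode} separates them.
\end{example}

\subsection{Products}

\begin{corollary}\label{products}
\begin{enumerate}
\item For a perfect grid, $P_I^*P_J^*$ only involves $P_K^*$ with $\sh(K)\supseteq\sh(I)\cup\sh(J)$.
\item The products $\Lambda_kP_I$ and $P_I\Lambda_k$ only involve $P_K$ for which $\sh(K)/\sh(I)$ is a vertical strip of size $k$.
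\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{criterion}(1), the span of the $P_K^*$ with $\sh(K)\supseteq\lambda$ is the intersection of the $\fa_D$ with $\lambda\notin D$. It is therefore a two-sided ideal, which proves (1).

For (2), let $\beta\in\mN^{m+1}$ and expand in the last and the first variable:
\[
F_\beta(u,v)=\sum_{\alpha\in\mN^m}d_{\beta\alpha}F_\alpha(u)v^{|\beta|-|\alpha|},\qquad
F_\beta(v,u)=\sum_{\alpha\in\mN^m}d'_{\beta\alpha}F_\alpha(u)v^{|\beta|-|\alpha|}.
\]
Comparing Eq.~(\ref{kernel}) for $m$ and $m+1$ gives
\[
\Lambda_kP_{\bar\alpha}=\sum_{|\beta|=|\alpha|+k}d_{\beta\alpha}P_{\bar\beta},\qquad
P_{\bar\alpha}\Lambda_k=\sum_{|\beta|=|\alpha|+k}d'_{\beta\alpha}P_{\bar\beta}.
\]
If $\beta$ has no zero part, then $P_{\bar\beta}$ occurs only once in each sum. In that case, (1) shows that $d_{\beta\alpha}=d'_{\beta\alpha}=0$ unless $\alpha^+\subseteq\beta^+$. The first symmetry in Eq.~(\ref{symmetries}) extends this to all $\beta$.

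The second symmetry gives $d_{\beta\alpha}=d'_{N-\bar\beta,N-\bar\alpha}$ for large $N$. So a nonzero coefficient of either kind also requires $(N-\alpha)^+\subseteq(N-\beta)^+$. Together, these conditions say that $\beta_a^+\geq\alpha_a^+\geq\beta_{a+1}^+$ for all $a$. Passing to conjugate partitions proves (2).
\end{proof}

\subsection{Noncommutative Shifted Schur Functions}

Let $a=(a_i)_{i\in\mathbb Z}$ be a sequence of distinct scalars. The ring $\Sym^a$ of \cite{LR} has two series of free generators, related by
\begin{equation}\label{lr}
\Big(\sum_{k\geq0}\frac{S_{k;a}}{(z-a_1)\cdots(z-a_k)}\Big)\Big(\sum_{k\geq0}\frac{(-1)^k\Lambda_{k;a}}{(z-a_0)\cdots(z-a_{1-k})}\Big)=1.
\end{equation}
The grid $\omega_{i,j}=a_{j-i+1}$ is admissible, and we identify $\Sym^a$ with $\Sym^\Omega$ by $\Lambda_{k;a}=\Lambda_k^*$, see Eq.~(\ref{generators}). For $a_i=i-1$, evaluation at $X_i=x_i-i$ is the realization of \cite[Section 3]{LR}. In that case, $f(L)$ is obtained by substituting $x_i=L_i$.

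\begin{corollary}
The $P_I^*$ form a basis of $\Sym^a$ with
\[
P^*_{(k)}=\Lambda_{k;a},\qquad P^*_{(1^k)}=S_{k;a}.
\]
When the variables commute, $P_I^*$ becomes the factorial Schur function of shape $\sh(I)$. Extra vanishing holds if and only if $a_i=A+Bi$ or $a_i=A+Bq^i$. In particular, it holds for $a_i=i-1$, where the $P_I^*$ lift the shifted Schur functions of \cite{OO}.
\end{corollary}
\begin{proof}
The Newton polynomials of this grid are the factorial Schur functions \cite[Section 3.3]{Ok2}. A grid in Eq.~(\ref{grids}) depends only on $j-i$ precisely when $q=t$, respectively $\theta=1$. By Theorems \ref{newton} and \ref{main} and Section \ref{stability}, only the formula for $S_{k;a}$ remains.

By Eqs.~(\ref{generators}) and (\ref{lr}), the image of $S_{k;a}$ in $\Sym_n$ is the coefficient of $z^{-1}$ in $h(z)p(z)^{-1}$, where $h(z)=\prod_{r=1-n}^{k-1}(z-a_r)$. It has degree $k$ and contains $\Lambda_1^k$ with coefficient one.

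Suppose $\sh(L)$ has fewer than $k$ columns. Each $X_i=\omega_i(L_i)$ is then diagonalizable with eigenvalues among the roots of $h$, so $h(X_i)=0$. Evaluate the coefficients of $p$ at $L$ and divide, $h=Qp+R$ with $\deg R<n$. By Eq.~(\ref{roots}), every $X_i$ is a right root of $R$. Invertibility of the Vandermonde matrix gives $R=0$. Thus $hp^{-1}$ is a polynomial, and $S_{k;a}(L)=0$. Theorem \ref{newton} now identifies $S_{k;a}$ with $P^*_{(1^k)}$.
\end{proof}

\appendix
\section{A Unisolvence Lemma}

The following commutative statement was used in Proposition \ref{upper}. Its proof adapts the restriction and division argument of \cite{Sa,Kn,Ok2}; compare also \cite{DKS}.

Let $c_{h,r}$, for $h\geq0$ and $0\leq r<m$, be scalars with $c_{h,r}\neq c_{h',r'}$ whenever $h<h'$ and $r\leq r'$. Attach to $\nu\in\mN^m$ the point $c(\nu)$ whose $a$-th coordinate is $c_{\nu_a,r}$, where
\[
r=\#\{b:\nu_b<\nu_a\}+\#\{b<a:\nu_b=\nu_a\}.
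\]

\begin{lemma}\label{unisolvence}
Let $S\subset\mN^m$ be finite and closed under decreasing coordinates. If a polynomial $f$ has all its exponents in $S$, and $f(c(\nu))=0$ for all $\nu\in S$, then $f=0$.
\end{lemma}
\begin{proof}
Call $\eta\in\mN^m$ a \emph{step} if $\eta=(h+1,\ldots,h+1,h,\ldots,h)$, where the last entry is $h$ and the first block may be empty. We prove the statement with the points $c(\eta+\nu)$, for all steps and all arrays, by induction on $m+|S|$. The cases $m=0$ and $S=\emptyset$ are clear.

Let $a$ be the first position of $h$ in $\eta$. If $\nu_a=0$, the $a$-th coordinate of $c(\eta+\nu)$ is $c_{h,0}$. The other coordinates form the point attached to $\eta+\nu$ with position $a$ deleted, for the array obtained by increasing the second index by one. Deleting position $a$ from $\eta$ leaves a step, or the empty tuple. The restriction of $f$ to $y_a=c_{h,0}$ has its exponents in $\{\nu\in S:\nu_a=0\}$, so it is zero by induction.

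Hence $f=(y_a-c_{h,0})g$. With $1_a$ the $a$-th unit vector, $g$ has its exponents in the smaller set $S'=\{\nu\in\mN^m:\nu+1_a\in S\}$. For $\nu\in S'$, the $a$-th coordinate of $c(\eta+1_a+\nu)$ is some $c_{h',r}$ with $h'>h$, which differs from $c_{h,0}$. Thus $g$ vanishes at these points. Since $\eta+1_a$ is a step, $g=0$ by induction.
\end{proof}

\end{document}
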